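# The classification of K3 surfaces of Kummer type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every characteristic, the K3 surfaces containing two sets of sixteen disjoint smooth rational curves that form a $(16_n)$-configuration. The index $n$ is $4$, $6$, $10$ or $12$, and it determines the configuration. In characteristic two these surfaces are exactly the supersingular K3 surfaces of Artin invariant $\sigma\le4$. Those of index $6$ are exactly the Weddle surfaces, and exactly those with $\sigma\in\{2,3,4\}$. We compute $\sigma$ for every Weddle surface.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p\ge0$. A *$(16_n)$-configuration* on a K3 surface $X$ is a pair of sets $\mathcal A=\{A_i\}$, $\mathcal B=\{B_j\}$, each of sixteen disjoint smooth rational curves, such that $A_i\cdot B_j\in\{0,1\}$ and each curve meets exactly $n$ curves of the other set [KKS]. Following Dolgachev [D], we then say that $X$ is *of Kummer type* and *has index $n$*. A surface may have several indices. Dolgachev also mentions degenerate configurations; here all 32 curves are irreducible.

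### Previous results

For $p=2$, Dolgachev proved that the minimal model of a Weddle quartic surface is a supersingular K3 surface of index $6$, and that the general one has Artin invariant $4$ [D, Props. 2.1, 2.3]. He obtained the same family from the Segre cubic and from congruences of lines [D, Thms. 3.1, 4.3].

Other examples are known:

- For $p\ne2$, Jacobian Kummer surfaces have index $6$, and the quartics of Traynard and Barth–Nieto [BN] have index $10$.
- The supersingular surface with Artin invariant $1$ has index $4$ when $p=2$ [DK], and has indices $4$, $6$ and $12$ when $p=5$ [KKS].

A *single* set of sixteen curves is better understood. For $p\neq2$ there is Nikulin's characterization of Kummer surfaces [N1]. For $p=2$ such a set forces supersingularity [SB]. Kondō and Schröer [KS] gave a Kummer construction of the surfaces with Artin invariant at most $3$, and Matsumoto [M] determined which supersingular surfaces contain sixteen curves spanning a Kummer lattice.

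To my knowledge, neither the possible indices nor the surfaces of a given index in characteristic two had been determined.

### New results

**Theorem A.** *In any characteristic, a $(16_n)$-configuration on a K3 surface has $n\in\{4,6,10,12\}$, and $n$ determines its incidence structure. For $n=6$ it is the Kummer configuration. For $n=4$ it is the affine plane over $\mathbb F_4$ with one parallel class of lines removed. For $n=10$ and $n=12$ it is the complement of these, respectively. The classes $\sum A_i$ and $\sum B_j$ are divisible by $2$.*

The last assertion disproves the expectation in [D, Remark 2.4] that these sums are not divisible by $2$ on a general Weddle surface.

**Theorem B.** *Let $p=2$. A K3 surface is of Kummer type if and only if it is supersingular with Artin invariant $\sigma\le4$. More precisely:*

1. *it has index $4$ if and only if $\sigma=1$;*
2. *it has index $6$ if and only if $\sigma\in\{2,3,4\}$;*
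3. *it has index $10$ if and only if $\sigma\in\{2,3,4\}$;*
4. *it never has index $12$.*

*Moreover, no smooth quartic surface contains a $(16_{10})$-configuration of lines.*

Let $f(T)$ be a separable polynomial of degree $5$ or $6$, regarded as a binary sextic. Let $X_f$ be the minimal smooth model of the double cover
$$w^2=f(s)f(t)$$
of the plane $\operatorname{Sym}^2\mathbb P^1$ of unordered pairs $\{s,t\}$.

**Theorem C.** *Let $p=2$. For a K3 surface $X$ the following are equivalent:*

1. *$X$ has index $6$;*
2. *$X$ is birational to the Weddle surface of six points of $\mathbb P^3$, no four of which are coplanar;*
3. *$X\cong X_f$ for some $f$;*
4. *$X$ is supersingular with $\sigma\in\{2,3,4\}$.*

*The Weddle surface of the six roots of $f$ on a twisted cubic is birational to $X_f$, which is always a K3 surface. Up to $\mathrm{PGL}_2(k)$ and scalars, $f$ has one of two forms, and the Artin invariant of $X_f$ is as follows, where $\omega^2+\omega+1=0$.*

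- **Type I:** $f=cT^6+bT^4+T^3+aT^2+c$ *with* $c\ne0$. *Then*
$$\sigma=1+\dim_{\mathbb F_2}\operatorname{span}_{\mathbb F_2}\{c,\ a+b,\ \omega a+\omega^2b\}.$$
- **Type II:** $f=T^6+aT^2+T+b$. *Then $\sigma=3$ if $a\neq0$, and $\sigma=2$ if $a=0$.*

**Theorem D.** *Let $p\ne2$. A K3 surface has index $n$ if and only if it is the Kummer surface of an abelian surface $Y$ of the following kind.*

- *$n=6$ or $10$: $Y$ has an ample class $\Theta$ with $\Theta^2=n-4$ such that no elliptic curve $E\subset Y$ has $\Theta\cdot E<n/4$.*
- *$n=4$: $Y=E\times E$ with $j(E)=0$.*
- *$n=12$: $Y=E\times E'$, where $E,E'$ are the two elliptic curves with complex multiplication by $\mathbb Z[(1+\sqrt{-35})/2]$, reduced modulo $p$ if $p>0$.*

The cases $n=6,10$ of Theorem D are essentially classical and are included for completeness. Theorems B and D show that over each $k$ there is exactly one K3 surface of index $4$. There is exactly one of index $12$ unless $p=2$.

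### Conventions and quoted results

A *root* is a class of self-intersection $-2$. The lattice $\mathsf U$ is the hyperbolic plane, $\mathsf A_1$ and $\mathsf D_m$ are negative definite, and $M(2)$ is $M$ with its form doubled.

We use the following standard facts [H]. The lattice $L=\operatorname{Pic}X$ is even, of signature $(1,\rho-1)$ with $\rho\le22$. A root or its negative is effective. An irreducible curve of negative square is a smooth rational curve of square $-2$. A class of positive square can be made nef by a sign change and reflections in roots.

We also use the following. Call an even lattice $M$ *special* if $2M^\vee\subset M$ and $x\cdot x\in\mathbb Z$ for all $x\in M^\vee$.

- **(F1)** An indefinite special lattice is determined by its signature and by $|M^\vee/M|$ [N2, Thm. 3.6.2].
- **(F2)** If $p=2$ and $X$ is supersingular, that is, $\rho=22$, then $L$ is special and $|L^\vee/L|=2^{2\sigma}$. The surface with $\sigma=1$ is unique [RS], [DK].
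- **(F3)** If $p=2$ and $X$ contains at least $13$ disjoint smooth rational curves, then $X$ is supersingular [SB, Cor. 13]; see [D, Prop. 1.2].

## 2. The index and the incidence structure

Let $\mathcal A=\{A_i\}_{i\in I}$ be sixteen disjoint smooth rational curves on $X$. We identify subsets of $I$ with their indicator vectors in $\mathbb Z^I$ or $\mathbb F_2^I$.

Let $N$ be the image of $L$ under orthogonal projection to $\langle\mathcal A\rangle^\perp\otimes\mathbb Q$. We give $N$ the *doubled* form $(x,y)=2\,x\cdot y$. It is hyperbolic of rank at most $6$. Every class $r\in L$ is uniquely of the form
$$r=[x;m]:=x-\tfrac12\sum m_iA_i,\qquad x\in N,\quad m_i=r\cdot A_i,$$
and
$$2\,[x;m]\cdot[x';m']=(x,x')-\sum m_im_i'.\tag{1}$$

Suppose that $(\mathcal A,\mathcal B)$ is a $(16_n)$-configuration. Write $B_j=[\Theta_j;S_j]$, where $S_j\subset I$ has $n$ elements.

**Proposition 2.1.** *One of the following holds.*

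(a) *$n\in\{6,10\}$, and all $\Theta_j$ equal one vector $\Theta$ with $(\Theta,\Theta)=n-4$.*

(b) *$n\in\{4,12\}$, and the $\Theta_j$ take four values, each four times. Calling these values $\Theta_1,\dots,\Theta_4$, we have*
$$(\Theta_c,\Theta_c)=n-4,\qquad(\Theta_c,\Theta_{c'})=n-3\quad(c\ne c').\tag{2}$$

*Proof.* Let $R$ be the matrix $(A_i\cdot B_j)$. By (1), the Gram matrix of the $\Theta_j$ is $R^tR-4$. It has rank at most $6$, so the positive semidefinite matrix $R^tR$ has eigenvalue $4$ at least ten times. Its trace is $16n$, so $n\ge3$.

Put $\Sigma=\sum_j\Theta_j$. Then $(\Sigma,\Theta_j)=n^2-4>0$, and so $(\Sigma,\Sigma)>0$. Thus $-(\ ,\ )$ makes $\Sigma^\perp$ a Euclidean space of dimension at most $5$. The vectors $v_j=\Theta_j-\Sigma/16$ lie in this space and sum to zero. Their Euclidean Gram matrix is
$$G=4-R^tR+\tfrac{n^2-4}{16}J,$$
where $J$ is the all-ones matrix.

The matrix $G$ kills the all-ones vector and equals $4-R^tR$ on its orthogonal complement. So its eigenvalues lie in $[0,4]$, and at most five are nonzero. Therefore
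$$0\le\operatorname{tr}G=(n-6)(n-10)\le20.$$
This gives $n\in\{4,5,6,10,11,12\}$, and $|v_j|^2=(n-6)(n-10)/16\le3/4$. The number
$$|v_j-v_l|^2=2(\Theta_j,\Theta_l)-2(n-4)$$
is an even integer not exceeding $4|v_j|^2\le3$. Hence it is $0$ or $2$.

If $n=6$ or $10$, all $v_j$ vanish, which is (a).

If $n=5$ or $11$, then $4|v_j|^2=5/4$. So the $v_j$ are all equal and nonzero, contradicting $\sum v_j=0$.

If $n=4$ or $12$, then $|v_j|^2=3/4$, and unequal vectors have inner product $-1/4$. If $v_j$ occurs $\mu$ times, pairing it with $\sum v_l=0$ gives $3\mu-(16-\mu)=0$. So $\mu=4$, which is (b). ∎

Define the binary code
$$\mathcal C=\Big\{S\subset I:\ \tfrac12\sum_{i\in S}A_i\in L\Big\}.$$
We call $\mathcal A$ a *Kummer set* if $I$ can be identified with $\mathbb F_2^4$ so that $\mathcal C$ is the space of affine functions.

**Proposition 2.2.** *In a $(16_n)$-configuration, $\mathcal A$ is a Kummer set.*

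*Proof.* Since $L$ is even, all weights in $\mathcal C$ are divisible by $4$. A word $S$ of weight $4$ would give an effective root whose double is linearly equivalent to $\sum_{i\in S}A_i$. This is impossible, because that divisor is reduced and is the only effective divisor in its class. So nonzero words have weight at least $8$.

Next we show $\dim\mathcal C\ge5$. Whenever $\Theta_j=\Theta_l$, the class $B_j-B_l$ shows that $S_j+S_l\in\mathcal C$.

In case (a) this gives sixteen distinct words $S_1+S_j$. Each $i\in I$ lies in $n$ or $16-n$ of them. If they were all of $\mathcal C$, this number would be $0$ or $8$. So $\dim\mathcal C\ge5$.

In case (b), take the sets $S_j$ if $n=4$ and their complements if $n=12$. By (1) and (2) they form four partitions of $I$ into blocks of size $4$, and blocks of different partitions meet in one point. The unions of an even number of blocks of one partition form a $3$-dimensional subcode of $\mathcal C$. Two such subcodes meet in $\{\emptyset,I\}$. So again $\dim\mathcal C\ge5$.

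The sign vectors in $\{\pm1\}^{16}$ of the words of $\mathcal C$ have pairwise nonpositive inner products. In $\mathbb R^{16}$ there are at most $32$ such vectors, with equality only for an orthogonal basis together with its negatives. Hence $\dim\mathcal C=5$, we have $I\in\mathcal C$, and $\mathcal C$ separates the points of $I$. Evaluation therefore identifies $I$ with the affine space $\{\phi\in\mathcal C^*:\phi(I)=1\}$, and $\mathcal C$ with the affine functions on it. ∎

From now on $\mathcal A$ is a Kummer set. The dual code $\mathcal C^\perp$ consists of the polynomial functions of degree at most $2$ on $\mathbb F_2^4$. Up to an affine change of coordinates, the nonzero cosets of $\mathcal C$ in $\mathcal C^\perp$ are of two kinds.

- A *planar* coset is represented by $u_1u_2$. It consists of four parallel planes, their four complements, and 24 words of weight $8$.
- A *bent* coset is represented by $u_1u_2+u_3u_4$. It consists of the sixteen translates of this word of weight $6$ and their sixteen complements.

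In particular, $\mathcal C^\perp$ has minimum weight $4$.

If $[x;m]\in L$, then intersecting with the classes that define $\mathcal C$ shows that $m\bmod2\in\mathcal C^\perp$. Its coset depends only on $x$. We obtain a homomorphism $\gamma:N\to\mathcal C^\perp/\mathcal C$ such that
$$L=\{[x;m]:x\in N,\ m\in\mathbb Z^I,\ m\bmod2\in\gamma(x)\}.\tag{3}$$
By (1), for $S\in\gamma(x)$ and $S'\in\gamma(x')$ we have
$$(x,x)\equiv|S|\pmod4,\qquad(x,x')\equiv|S\cap S'|\pmod2.\tag{4}$$
In particular $N$ is an even lattice.

**Proof of Theorem A.** Proposition 2.1 gives the values of $n$. Divisibility follows from $I\in\mathcal C$ and the symmetry between $\mathcal A$ and $\mathcal B$.

For $n=6,10$, the $S_j$ are the sixteen words of weight $n$ in a bent coset. So the incidence structure is unique, and the two cases are complementary. For $n=6$ it is therefore the structure found on a Jacobian Kummer surface.

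For $n=4$, the $S_j$ are the translates of four pairwise complementary planes in $\mathbb F_2^4$. For $n=12$ they are the complements of these translates. Choose a decomposition $\mathbb F_2^2\oplus\mathbb F_2^2$ in which three of the planes are the two summands and the diagonal. The fourth is the graph of a matrix $g$ with $g$ and $g-1$ invertible. Then $g^2+g+1=0$, so $g$ makes $\mathbb F_2^2$ a line over $\mathbb F_4$. The four planes become four of the five lines through the origin of $\mathbb F_4^2$. ∎

## 3. From lattice vectors to curves

Let $H$ be an ample class. Its projection $H_0=H+\frac12\sum(H\cdot A_i)A_i$ has degree zero on the $A_i$ and positive degree on every other curve. Let $\mathcal P\subset N\otimes\mathbb R$ be the component of $\{(x,x)>0\}$ containing $H_0$.

A root $r=[x;m]$ satisfies $(x,x)=\sum m_i^2-4$. If $m\ne0$, then $\sum m_i^2\ge4$, because $\mathcal C^\perp$ has minimum weight $4$. Hence:

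**(R)** *If $m\ne0$, then $(x,x)\ge0$, and if $r$ is also effective, then $x\in\overline{\mathcal P}$. Conversely, a root with $x\in\overline{\mathcal P}\setminus\{0\}$ is effective.*

The only roots with $x=0$ are the $\pm A_i$, since $\mathcal C$ has no word of weight $4$.

For $n=6,10$, an *$n$-datum* is a vector $\Theta\in N\cap\mathcal P$ with $(\Theta,\Theta)=n-4$. For $n=4,12$, it is a quadruple in $N\cap\overline{\mathcal P}$ satisfying (2). The *roots of the datum* are the classes $[\Theta;S]$, where $\Theta$ belongs to the datum, $S\in\gamma(\Theta)$ and $|S|=n$.

**Lemma 3.1.** *An $n$-datum has exactly sixteen roots. They are pairwise orthogonal, and each $A_i$ has intersection number $1$ with exactly $n$ of them.*

*Proof.* For $n=6,10$ the coset $\gamma(\Theta)$ is bent, by (4). Its words of weight $n$ are the sixteen translates of one word, so each $i$ lies in $n$ of them. Two of them differ in eight places, so they meet in $n-4$ points. Orthogonality follows from (1).

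For $n=4,12$ the number $n-3$ is odd. By (4), each $\gamma(\Theta_c)$ is nonzero and planar, and planes belonging to different $c$ meet in an odd number of points, hence in one point. So two distinct words of weight $n$ meet in $n-4$ points if they belong to the same $c$, and in $n-3$ points otherwise. Orthogonality again follows from (1). Each $i$ lies in $n/4$ of the words for each $c$. ∎

Together with Section 2, this shows that *$X$ has index $n$ if and only if it has a Kummer set and an $n$-datum whose roots are classes of irreducible curves.* The next proposition decides irreducibility.

Let $n\in\{6,10,12\}$, and let $\Theta$ belong to an $n$-datum. Call $e\in N$ *short for $\Theta$* if
$$(e,e)=0,\qquad\gamma(e)\ne0,\qquad0<(\Theta,e)<n/4.$$

**Proposition 3.2.** *Let $B=[\Theta;S]$ be a root of the datum.*

(a) *If there is a short vector for $\Theta$, then $B$ is not the class of an irreducible curve.*

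(b) *If there is none, and $\Theta$ is nef on $X$, then $B$ is the class of a smooth rational curve.*

*Proof.* (a) Let $e$ be short. By (4), $\gamma(e)$ is planar. Its four planes partition $I$, so one of them, $W$, satisfies $|W\cap S|\ge n/4$. The root $r=[e;W]$ is effective by (R), and
$$-3\le2B\cdot r=(\Theta,e)-|W\cap S|<0.$$
So $B\cdot r=-1$, and $B-r=[\Theta-e;S-W]$ is a root. Since $S\neq W$ and $(\Theta-e,e)>0$, it is effective by (R). Thus $B$ is a sum of two nonzero effective classes. This is impossible for an irreducible curve of negative square.

(b) We first prove:

$(*)$ *No root $[z;m]$ with $z\in\overline{\mathcal P}\setminus\{0\}$ isotropic has negative intersection with $B$.*

Such a root would satisfy $\sum m_i^2=4$ and $\sum_{i\in S}m_i\ge(\Theta,z)+2\ge3$. So $m$ has four entries $\pm1$, supported on a plane $W\in\gamma(z)$. Hence $\gamma(z)\ne0$ and
$$0<(\Theta,z)\le|W\cap S|-2\le2.$$
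If $n=6$, then $W\not\subset S$ because $\mathcal C^\perp$ has no word of weight $2$, so $(\Theta,z)=1$. In every case $z$ is short, which proves $(*)$.

The root $B$ is effective. Suppose it is not the class of an irreducible curve. Then it has a component $r=[x;m]\ne B$ with $t:=-B\cdot r>0$, and $r$ is a smooth rational curve. Since $B\cdot A_i\ge0$, the curve $r$ is not an $A_i$, so $x\ne0$. Since $\Theta$ is nef, $m\ne0$. By (R) and $(*)$, we get $x\in\mathcal P$ and $(x,x)\ge2$.

Consider the reflected root $B'=B-tr=[y;m']$. It is effective. Otherwise $tr=B+(-B')$ would be a sum of effective classes, forcing $B=r$.

If $m'=0$, then $S=tm$, so $t=1$ and $-1=B\cdot B'=\Theta\cdot B'$. This contradicts nefness. So $m'\neq0$, and $y\in\overline{\mathcal P}$ by (R). The reverse triangle inequality for $\Theta=tx+y$ gives
$$\sqrt8\ge\sqrt{(\Theta,\Theta)}\ge t\sqrt{(x,x)}+\sqrt{(y,y)}.$$
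If $t\ge2$ or $(y,y)>0$, then equality holds throughout, and $\Theta=2x$. This gives $S\in\gamma(2x)=\mathcal C$, which is impossible since $|S|\in\{6,10,12\}$.

Hence $t=1$, $(y,y)=0$ and $B\cdot B'=-1$. In particular $B'$ is not an $A_i$, so $y\ne0$. This contradicts $(*)$. ∎

## 4. Characteristic two: proof of Theorem B

We realize $\mathsf D_4$ as the vectors of $\mathbb Z^4$ with even coordinate sum, with square $-|\lambda|^2$. Its covering radius is $1$, and $\mathsf D_4^\vee(2)\cong\mathsf D_4$. The group $\mathsf D_4^\vee/\mathsf D_4$ is $(\mathbb Z/2)^2$, and every vector of $\mathsf D_4^\vee\setminus\mathsf D_4$ has odd square [CS, Ch. 4].

**Lemma 4.1.** *Let $M\cong\mathsf U\oplus\mathsf D_4$, and let $v\in M\otimes\mathbb Q$ have $v^2>0$. There is a decomposition $M=\langle e,e'\rangle\oplus\mathsf D_4$, with $e^2=e'^2=0$ and $e\cdot e'=1$, in which $v=d'e+de'+\lambda$ satisfies*
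$$0<d=v\cdot e\le\sqrt{v^2},\qquad|\lambda|\le d.$$

*Proof.* Choose a decomposition with $d>0$ minimal. For $\mu\in\mathsf D_4$, the isometry
$$e\mapsto e,\qquad e'\mapsto e'+\mu+\tfrac12|\mu|^2e,\qquad\xi\mapsto\xi-(\xi\cdot\mu)e\quad(\xi\in\mathsf D_4)$$
gives another decomposition, with the same $d$ and with $\lambda$ replaced by $\lambda-d\mu$. By the covering radius we may assume $|\lambda|\le d$. Since $2dd'=v^2+|\lambda|^2$, we have $d'>0$, and so $d'\ge d$ by minimality. Hence $v^2=2dd'-|\lambda|^2\ge d^2$. ∎

### Necessity

Let $p=2$, and let $X$ have index $n$. By (F3) and (F2), $X$ is supersingular and $L$ is special. Put
$$K=\{[0;m]:m\bmod2\in\mathcal C\},\qquad Q=K^\perp\subset L.$$
Here $K$ is the Kummer lattice, whose embeddings in supersingular Picard lattices are also studied in [M, §3]. We have $K^\vee=\{[0;m]:m\bmod2\in\mathcal C^\perp\}$. So $K$ is special, with $|K^\vee/K|=2^6$.

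The lattice $Q$, with the intersection form, is special too. Indeed, $Q$ is primitive, so for every $x\in Q^\vee$ there is $z\in K^\vee$ with $x+z\in L^\vee$. Then $2x=2(x+z)-2z\in L$, so $2x\in Q$. Also $x\cdot x=(x+z)^2-z^2\in\mathbb Z$.

Write $|Q^\vee/Q|=2^\nu$. The discriminant bilinear form is alternating, so $\nu$ is even. If $\nu=0$ or $6$, then $Q$ or $Q^\vee(2)$ is even unimodular of signature $(1,5)$, which is impossible. By (F1),
$$Q\cong\mathsf U\oplus\mathsf D_4\quad(\nu=2)\qquad\text{or}\qquad Q\cong\mathsf U(2)\oplus\mathsf D_4\quad(\nu=4).$$
In the second case $Q^\vee(2)\cong\mathsf U\oplus\mathsf D_4$.

We have $Q=\ker\gamma\subset N\subset Q^\vee$. Let $g=\dim\gamma(N)$. Then $[L:K\oplus Q]=[N:Q]=2^g$, so
$$2\sigma=6+\nu-2g,\qquad g\le\nu\le4.\tag{5}$$
Since $S_j\notin\mathcal C$, we have $g\ge1$. Hence $\sigma\le4$.

Suppose $n=4$ or $12$. The Gram matrix (2) has odd determinant, namely $-3$ or $-35$. By (4), the four cosets $\gamma(\Theta_c)$ are linearly independent. So $g=\nu=4$ and $\sigma=1$.

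Suppose now that $\sigma=1$ and $n\in\{6,10,12\}$. By (5), $g=\nu=4$, so $N=Q^\vee(2)\cong\mathsf U\oplus\mathsf D_4$. Apply Lemma 4.1 to a vector $\Theta$ of the datum. We obtain an isotropic $e\in N$ with
$$0<(\Theta,e)\le\sqrt{n-4}<n/4.$$
Since $(e,e')=1$, (4) gives $\gamma(e)\ne0$. So $e$ is short, contradicting Proposition 3.2(a).

This proves the "only if" parts of 1–3, and it proves 4.

### Existence

For $\sigma=1$, the surface contains a $(21_5)$-configuration of curves indexed by the points and lines of $\mathbb P^2(\mathbb F_4)$ [DK]. Remove the five points of a line and the five lines through one of those points. This leaves a $(16_4)$-configuration; compare [D, Ex. 1.3].

Let $\sigma\in\{2,3,4\}$ and $n\in\{6,10\}$. We construct a model of the Picard lattice. Take $I=\mathbb F_4^2$, and let $\mathcal C$ be the $\mathbb F_2$-affine functions on it. For $\theta\in\mathbb F_4^*$, the function $\operatorname{Tr}_{\mathbb F_4/\mathbb F_2}(\theta u_1u_2)$ has nondegenerate polar form, so its coset is bent. Identifying the groups $\mathsf D_4^\vee/\mathsf D_4$ and $\mathbb F_4$, we obtain an injection
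$$\mathsf D_4^\vee/\mathsf D_4\hookrightarrow\mathcal C^\perp/\mathcal C$$
whose nonzero values are all bent.

Choose the lattice $Q$ and the subgroup $N\subset Q^\vee$ as follows.

| $\sigma$ | $Q$ | $N$ | $(\nu,g)$ |
|---|---|---|---|
| $4$ | $\mathsf U(2)\oplus\mathsf D_4$ | $\mathsf U(2)\oplus\mathbb Z^4$ | $(4,1)$ |
| $3$ | $\mathsf U(2)\oplus\mathsf D_4$ | $\mathsf U(2)\oplus\mathsf D_4^\vee$ | $(4,2)$ |
| $2$ | $\mathsf U\oplus\mathsf D_4$ | $\mathsf U\oplus\mathsf D_4^\vee$ | $(2,2)$ |

The injection above defines $\gamma:N\to\mathcal C^\perp/\mathcal C$ with kernel $Q$. Define $L'$ by formula (3), where the $A_i$ are abstract orthogonal roots.

For $[x;m]\in L'$, the integers $x\cdot x$ and $\frac12\sum m_i^2$ are both even if $x\in Q$, and both odd otherwise. So $L'$ is an even overlattice of the special lattice $K\oplus Q$, and is therefore special. It has signature $(1,21)$ and discriminant group of order $2^{6+\nu-2g}=2^{2\sigma}$. By (F1) and (F2), $L'\cong\operatorname{Pic}X$ for *every* supersingular $X$ of Artin invariant $\sigma$.

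Take $u$ in the first summand of $Q$ with $u\cdot u=4$. Put
$$\Theta=u+(1,1,1,0)\quad(n=6),\qquad\Theta=u+(1,0,0,0)\quad(n=10).$$
Then $\Theta\in N$ and $(\Theta,\Theta)=n-4$.

Root hyperplanes are locally finite in the positive cone. So we can choose $h\in Q\otimes\mathbb Q$ near $\Theta$ such that no root hyperplane strictly separates $h$ from $\Theta$, and the only roots orthogonal to $h$ are those of $K$, namely the $\pm A_i$. Choose the isometry $L'\cong\operatorname{Pic}X$ so that $h$ is nef. Then $\Theta$ is nef.

After reflecting in some of the $A_i$, which fixes $h$ and $\Theta$, all the $A_i$ are effective. Their components are effective roots orthogonal to $h$, so each $A_i$ is irreducible. Thus the $A_i$ form a Kummer set, and $\Theta$ is an $n$-datum.

Every nonzero value of $\gamma$ is bent. By (4), every isotropic $e\in N$ therefore has $\gamma(e)=0$, so there are no short vectors. Proposition 3.2(b) and Lemma 3.1 now give a $(16_n)$-configuration on $X$.

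### Smooth quartics

Suppose a $(16_{10})$-configuration consists of lines on a smooth quartic with hyperplane class $H$. The class $h=\frac18(\sum A_i+\sum B_j)$ satisfies $h^2=h\cdot H=H^2=4$. So $h=H$ by the Hodge index theorem. Since $h$ is a combination of $\Theta$ and the $A_i$, a root of $Q$ orthogonal to $\Theta$ would contradict ampleness. We find such a root.

If $\nu=2$, apply Lemma 4.1 to $M=Q$ and $v=\Theta\in Q^\vee$, which has $\Theta\cdot\Theta=3$. Then $d=1$, and $\lambda\in\mathsf D_4^\vee$ has $|\lambda|\le1$. Up to an automorphism of $\mathsf D_4$, the vector $\lambda$ is $0$ or $(1,0,0,0)$. Take the root $(0,0,1,1)$.

If $\nu=4$, apply the lemma to $M=Q^\vee(2)$, in which $\Theta$ has square $6$. Then $d\le2$, and $\lambda\in\mathsf D_4$ has $|\lambda|\le2$. Up to an automorphism, $\lambda$ is $0$, $(1,1,0,0)$ or $(2,0,0,0)$. The vector $(0,0,0,2)$ is orthogonal to $\Theta$, lies in $2M^\vee=Q$, and has self-intersection $-2$ on $X$.

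This completes the proof of Theorem B. ∎

## 5. Weddle surfaces: proof of Theorem C

Throughout this section $p=2$. Theorem B gives $1\Leftrightarrow4$. We prove $3\Rightarrow4$ together with the formulas for $\sigma$, then $2\Leftrightarrow3$, and then $1\Rightarrow3$.

### 5.1. Normal forms and singularities

For a binary sextic $f=\sum f_iT^iZ^{6-i}$ we have
$$df=(f_1Z^4+f_3T^2Z^2+f_5T^4)(Z\,dT+T\,dZ).$$
If $f$ has distinct roots, the first factor is the square of a nonzero quadratic form.

If this form has distinct roots, move them to $0$ and $\infty$. Then $f_1=f_5=0$ and $f_0f_3f_6\ne0$, and rescaling gives type I.

If it has a double root, move it to $\infty$. Then $f_3=f_5=0$ and $f_1f_6\ne0$. A translation removes $f_4$, and rescaling gives type II.

Put $x=s+t$ and $u=st$, so that $s^3+t^3=x^3+xu$ and $s^5+t^5=x^5+x^3u+xu^2$. Up to adding the square of a polynomial in $x,u$, the product $f(s)f(t)$ equals
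$$c(1+u^3)(x^3+xu)+bu^3x+au^2x+u^3\quad\text{(type I)},$$
$$u(x^5+x^3u+xu^2)+aux+bx+u\quad\text{(type II)}.$$
In type I, substitute $u=x/y$ and multiply by $y^4/x^2$. In type II, put $y=u$. Then $X_f$ is birational to the affine surface $V:\ w^2=F(x,y)$, where
$$F=c(x^4y+xy^4+x^3+y^3)+bx^2y+axy^2+xy\quad\text{(type I)},$$
$$F=x^5y+x^3y^2+xy^3+axy+bx+y\quad\text{(type II)}.$$
These may be compared with the equations of inseparable Kummer surfaces in [M].

Let $\alpha,\beta,\kappa$ be the square roots of $a,b,c$. Then $F=xF_1^2+yF_2^2+xyF_3^2$, where
$$(F_1,F_2,F_3)=(\kappa y^2+\kappa x+\alpha y,\ \ \kappa x^2+\beta x+\kappa y,\ \ 1)\quad\text{(type I)},$$
$$(F_1,F_2,F_3)=(xy+\beta,\ \ 1,\ \ x^2+y+\alpha)\quad\text{(type II)}.$$

Compactify $V$ to the double plane $w^2=z^6F(x/z,y/z)$, and let $h$ be the pullback of a line. The singular points of $V$ lie over $F_x=F_y=0$. Such a point is a node when $F_{xy}=F_3^2$ does not vanish there. In the Picard group of the minimal resolution, let $\Lambda$ be generated by the curves outside the smooth locus of $V$.

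*Type I.* The partial derivatives have leading forms $cy^4$ and $cx^4$, and $F_{xy}=1$. By Bézout's theorem, $V$ has exactly 16 singular points, all nodes.

The sextic is the union of the line $z=0$ and a quintic meeting it transversally at five points. These give five nodes, which are the only singularities at infinity. So the minimal resolution is a K3 surface, namely $X_f$.

Let $C$ be the reduced strict transform of the line at infinity, and let $E_1,\dots,E_5$ be the exceptional curves over its nodes. Then $h=2C+\sum E_i$. So $\Lambda$ contains $\langle2\rangle\oplus\mathsf A_1^{21}$ with index $2$, and $|\det\Lambda|=2^{20}$.

*Type II.* Here $F_y=1+xF_3^2$. So $xF_3\ne0$ at every singular point of $V$, and all of them are nodes. Writing $x=\xi^2$, the equations $F_y=F_x=0$ become
$$y=\xi^{-1}+\xi^4+\alpha,\qquad\xi^{16}+a\xi^8+b\xi^4+\alpha\xi^2+\xi=0,\qquad\xi\ne0.$$
So there are 15 nodes.

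The only singular point at infinity is $x=z=0$. Its local equation is
$$w^2=x(z+\omega x^2)(z+\omega^2x^2)+axz^4+z^5+bxz^5.$$
For the weights $\operatorname{wt}x=1$ and $\operatorname{wt}z=2$, the initial form of the right side has three distinct factors. So the right side is a product of three smooth branches, two simply tangent to each other and the third transversal to them. A formal change of coordinates turns it into $xz(z+x^2)$. This is a rational double point of type $\mathsf D_6$ [A], so $X_f$ is again a K3 surface.

The preimage $w^2=x^5y$ of the line at infinity is reduced and irreducible. Hence $\Lambda=\langle2\rangle\oplus\mathsf D_6\oplus\mathsf A_1^{15}$, and $|\det\Lambda|=2^{18}$.

In both types $\Lambda$ has rank $22$, so $X_f$ is supersingular. The quotient $\operatorname{Pic}(X_f)/\Lambda$ is the divisor class group $\operatorname{Cl}V$. Therefore
$$2^{2\sigma}=|\det\Lambda|\,/\,|\operatorname{Cl}V|^2.\tag{6}$$

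### 5.2. The Artin invariant

Let $\partial=F_y\,\partial_x+F_x\,\partial_y$, so that $\partial^2=F_{xy}\partial$. Since $F_x$ and $F_y$ are coprime, $V$ is normal, and squaring identifies its coordinate ring with $\ker\partial\subset k[x,y]$. Samuel's theory of $p$-radical descent [Sa] (see also [La]) identifies $\operatorname{Cl}V$ with the additive group of logarithmic derivatives of $\partial$ lying in $k[x,y]$. Explicitly,
$$\operatorname{Cl}V\cong\{G\in k[x,y]:\ \partial G+F_{xy}G=G^2\}.$$
Comparing degrees gives $\deg G\le\deg F-2$.

Write $G=G_0^2+xG_1^2+yG_2^2+xyG_3^2$. Expanding,
$$\partial G+F_{xy}G=(F_3G_0+F_2G_1+F_1G_2)^2+FG_3^2.$$
Since $F$ is not a square, the condition on $G$ is that $G_3=0$ and
$$G_0^2+xG_1^2+yG_2^2=F_3G_0+F_2G_1+F_1G_2.\tag{7}$$
When $G_i$ has degree at most $1$, we write $G_i=p_ix+q_iy+r_i$.

*Type I.* All the $G_i$ have degree at most $1$. The cubic terms of (7) give
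$$p_1^2=\kappa p_1,\qquad q_2^2=\kappa q_2,\qquad q_1^2=\kappa p_2,\qquad p_2^2=\kappa q_1.$$
So $(p_1,q_2,q_1,p_2)=\kappa(\epsilon,\epsilon',\zeta,\zeta^2)$ with $\epsilon,\epsilon'\in\mathbb F_2$ and $\zeta\in\mathbb F_4$. The coefficient of $xy$ gives
$$\kappa(\epsilon+\epsilon')+\beta\zeta+\alpha\zeta^2=0.$$
The square of the left side is an $\mathbb F_2$-linear function of $(\epsilon,\epsilon',\zeta)$. Its image is spanned by $c$, $a+b$ and $\omega a+\omega^2b$. If $d$ is the dimension of this span, there are $2^{4-d}$ solutions.

The remaining coefficients give $r_0^2=r_0$ and
$$p_0=r_1^2+\beta r_1+\kappa r_2,\qquad p_0^2=\kappa r_1+\beta p_1+\kappa p_2,$$
$$q_0=r_2^2+\kappa r_1+\alpha r_2,\qquad q_0^2=\kappa r_2+\kappa q_1+\alpha q_2.$$
Eliminating $p_0$ and $q_0$ leaves two equations in $r_1,r_2$, with leading forms $r_1^4,r_2^4$ and Jacobian determinant $\kappa^2\ne0$. They have exactly 16 solutions.

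Hence $|\operatorname{Cl}V|=2\cdot16\cdot2^{4-d}$, and (6) gives $\sigma=1+d$. Since $c\ne0$, we have $1\le d\le3$.

*Type II.* Now $\deg G_0\le2$ and $\deg G_1,\deg G_2\le1$. The quartic terms of (7) show that the quadratic part of $G_0$ is $0$ or $x^2$. The triple $(G_0,G_1,G_2)=(F_3,0,0)$ is a solution. So the solutions with $\deg G_0\le1$ form a subgroup of index $2$.

For those solutions, comparing coefficients in (7) gives
$$q_1=q_2=0,\qquad p_0=r_2=p_1^2,\qquad r_0=p_1^4,\qquad r_1=p_1^8+\alpha p_1^4+\beta p_1^2,$$
$$q_0=p_2^2+p_2,\qquad q_0^2=q_0,\qquad\alpha q_0=0,$$
$$p_1^{16}+ap_1^8+bp_1^4+\alpha p_1^2+p_1=\beta p_2.$$
The second line allows two values of $p_2$ if $a\ne0$, and four if $a=0$. Each gives 16 values of $p_1$. So $|\operatorname{Cl}V|$ is $2^6$ or $2^7$, and (6) gives $\sigma=3$ or $\sigma=2$, respectively.

This proves the formulas for $\sigma$ and the implication $3\Rightarrow4$.

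### 5.3. The Weddle quartic

We use the classical parametrization of the Weddle surface by chords of a twisted cubic, and check that it works for every sextuple in characteristic two.

Take the six points to be the coordinate points, $(1:1:1:1)$ and $(a_1:a_2:a_3:a_4)$, where the $a_i$ are distinct and nonzero. The Weddle surface $\mathcal W$ is the quartic [D, §2]
$$x_1x_2x_3x_4\,\det\big(a_i/x_i,\ x_i,\ 1,\ a_i\big)_{i=1,\dots,4}=0.$$
On the twisted cubic $T\mapsto(a_i/(a_i-T))_i$, the six points have parameters $a_1,\dots,a_4,0,\infty$. So $f=T\varphi$, where $\varphi=\prod(T-a_i)$. Every binary sextic with distinct roots is equivalent to one of this form.

Let $\ell$ be a nonzero polynomial of degree at most $1$, taken up to scalars, and let $q=(T-s)(T-t)$. Assume that $\ell$ and $q$ are coprime and do not vanish at any $a_i$. Put
$$x_i=a_i\ell(a_i)/q(a_i).$$
Then $(\ell,q)$ is recovered rationally from $x$ by solving the linear equations $x_iq(a_i)=a_i\ell(a_i)$. Indeed, for any other solution $(\ell',q')$, the polynomial $\ell q'-\ell'q$ has degree at most $3$ and has four roots, so the two solutions are proportional.

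Multiply row $i$ of the determinant by $\ell(a_i)q(a_i)$. This shows that $x\in\mathcal W$ whenever $\varphi$ lies in the span of $q^2,T\ell^2,\ell q,T\ell q$. The polynomials $q,\ell,T\ell$ span all polynomials of degree at most $2$. So the condition says that $\varphi$ is a scalar multiple of $T\ell^2$ modulo $q$. For general $s,t$ this reads
$$\left(\frac{s\,\ell(s)}{t\,\ell(t)}\right)^2=\frac{f(s)}{f(t)}.\tag{8}$$

At the generic point of $X_f$, define $\ell$ by
$$(s\ell(s):t\ell(t))=(w:f(t))=(f(s):w).$$
This prescription is symmetric in $s$ and $t$, satisfies (8), and allows $w$ to be recovered from $(\ell,q)$. Also $\ell(a_i)\ne0$, since $w\notin k(s,t)$. So $X_f$ is birational to a component of $\mathcal W$.

Irreducible surfaces of degree at most $3$ are birationally ruled, whereas $X_f$ is a K3 surface. So this component is all of $\mathcal W$. This proves $2\Leftrightarrow3$.

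### 5.4. Every surface of index 6 is some $X_f$

By Theorem A, the configuration has the standard labelling of the Kummer configuration. Thus $\mathcal A=\{A_0\}\cup\{A_{ij}:1\le i<j\le6\}$. For $1\le i\le6$ there is a curve $B_i$ meeting $A_0$ and the five curves $A_{ij}$. There is also a curve $B\in\mathcal B$ meeting $A_{12},A_{13},A_{23},A_{45},A_{46},A_{56}$.

By Proposition 2.1, the six divisors
$$Z_i=2B_i+\sum_{j\ne i}A_{ij}$$
all have class $h=2\Theta-A_0$, and $h^2=2$. No three of them have a common point. So $|h|$ is base point free and defines a morphism $\phi:X\to\mathbb P^2$ of degree $2$. We have $Z_i=\phi^*l_i$ for six lines $l_i$, no three concurrent, and $\phi(A_{ij})=l_i\cap l_j$.

Since $\sum Z_i=2(\sum B_i+\sum A_{ij})$ and $L$ is torsion free, $\phi^*(l_1\cdots l_6)$ is the square of a section $w$ of $3h$. So $X$ is birational to the double plane $w^2=l_1\cdots l_6$.

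We have $h\cdot B=2$, and $\phi(B)$ contains the six vertices of the triangles $l_1l_2l_3$ and $l_4l_5l_6$. Hence $\phi(B)$ is a smooth conic. We now use the classical theorem on two triangles inscribed in a conic, with a proof valid in characteristic two.

Parametrize the conic so that the six vertices have finite parameters. Let $g_1,g_2$ be the monic cubics vanishing at the vertices of the two triangles. In suitable coordinates on the dual plane, the chord through the parameters $s,t$ is $(1:s+t:st)$. The nonzero symmetric polynomial
$$\frac{g_1(s)g_2(t)-g_1(t)g_2(s)}{s-t}$$
has degree at most $2$ in $s+t$ and $st$, and it vanishes at all six sides. So the $l_i$ lie on a conic in the dual plane. This conic is smooth, because no three $l_i$ are concurrent.

We may therefore choose coordinates with $l_i=x_0+\tau_ix_1+\tau_i^2x_2$ for distinct $\tau_i\in k$. Put $(x_0:x_1:x_2)=(st:s+t:1)$. Then $l_1\cdots l_6=f(s)f(t)$ with $f=\prod(T-\tau_i)$. Birational K3 surfaces are isomorphic, so $X\cong X_f$. This completes the proof of Theorem C. ∎

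**Remark.** Dolgachev asks whether the Kondō–Schröer surfaces, which are those with $\sigma\le3$, are degenerations of Weddle surfaces [D, Remark 2.4]. By Theorem C, those with $\sigma=2,3$ are themselves Weddle surfaces, and the one with $\sigma=1$ is not. The latter is a limit of the double plane models. Indeed, type I with $a=b=0$ rescales to
$$w^2=x^4y+xy^4+xy+\eta(x^3+y^3),\qquad\eta^3=c^2.$$
At $\eta=0$ this is the model $w^2=xyz(x^3+y^3+z^3)$ of the surface with $\sigma=1$ from [DK].

## 6. Characteristic different from two: proof of Theorem D

Let $p\ne2$. Kummer sets on $X$ are exactly the sets of exceptional curves of presentations $X=\operatorname{Km}(Y)$ with $Y$ an abelian surface; see [N1], and [M, §4] for odd $p$. Let $\pi:\widetilde Y\to X$ be the double cover branched along $\sum A_i$, and let $\beta:\widetilde Y\to Y$ be the blow-up of $Y[2]$.

The map $\beta_*\pi^*$ induces an isometric embedding $N\to\operatorname{NS}(Y)$, and this embedding is onto. Indeed, every class is represented by a symmetric line bundle. After twisting its pullback by suitable exceptional curves, the involution acts trivially on the fibres over the fixed locus, so the bundle descends to $X$.

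Thus $N=\operatorname{NS}(Y)$, the cone $\mathcal P$ is the ample cone of $Y$, and its elements are nef on $X$.

The primitive isotropic vectors in $\overline{\mathcal P}$ are the classes of elliptic subgroups $E\subset Y$. The four translates of $E$ by points of $Y[2]$ give smooth rational curves on $X$. Their classes are $[E;W]$, where $W$ runs through the cosets of $E[2]$. In particular $\gamma(E)\ne0$. So a short vector for $\Theta$ exists exactly when some elliptic curve has $\Theta\cdot E<n/4$.

Proposition 3.2 now proves the cases $n=6,10$. The description of these curves also shows that the roots of any $4$-datum are irreducible.

### The lattices for $n=4$ and $n=12$

Let $M_n$ be the lattice with Gram matrix (2). In coordinates, its form is
$$(a,b)=(n-3)\Big(\sum a_c\Big)\Big(\sum b_c\Big)-\sum a_cb_c.$$
Consider the vectors
$$n=4:\qquad(1,0,0,0),\ \ (0,1,0,0),\ \ (1,1,-1,0),\ \ (1,1,0,-1),$$
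$$n=12:\qquad(2,1,0,-2),\ \ (2,0,1,-2),\ \ (3,2,2,-5),\ \ (7,1,1,-6).$$
Their Gram matrices are, respectively,
$$\mathsf U\oplus\begin{pmatrix}-2&-1\\-1&-2\end{pmatrix},\qquad\mathsf U\oplus\begin{pmatrix}-6&-1\\-1&-6\end{pmatrix}.$$
The determinants are $-3$ and $-35$, so these vectors are bases of $M_n$.

A copy of $\mathsf U$ in $\operatorname{NS}(Y)$ gives a decomposition $Y=E\times E'$, and its orthogonal complement is $\operatorname{Hom}(E,E')$ with square $-2\deg$. Hence an $n$-datum exists if and only if $Y\cong E\times E'$ and there are $\phi,\psi\in\operatorname{Hom}(E,E')$ with
$$\deg(x\phi+y\psi)=\begin{cases}x^2+xy+y^2&(n=4),\\3x^2+xy+3y^2&(n=12).\end{cases}\tag{9}$$

Let $\mathcal O$ be the maximal order of discriminant $-3$ or $-35$, respectively. Its class number is $1$ or $2$. Let $\mathfrak a=\mathcal O$ in the first case, and let $\mathfrak a$ be a prime ideal over $3$ in the second. The curves $\mathbb C/\mathcal O$ and $\mathbb C/\mathfrak a$ satisfy (9). They are defined over $\overline{\mathbb Q}$, they have potentially good reduction everywhere, and reduction preserves degrees. So the surfaces $Y$ listed in Theorem D carry an $n$-datum.

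Conversely, assume (9). The endomorphisms $\hat\phi\psi$ and $\psi\hat\phi$ have trace $1$ and norm $1$ or $9$. So they embed $\mathcal O$ in $\operatorname{End}E$ and $\operatorname{End}E'$. We apply Deuring's theory [De].

- Suppose $p>0$ does not split in $\mathcal O$. Then $E$ and $E'$ are supersingular. All products of two supersingular elliptic curves are isomorphic, by a theorem of Deligne [Sh, Thm. 3.5].
- Otherwise both endomorphism rings equal $\mathcal O$, and $j(E),j(E')$ are roots of the class polynomial of $\mathcal O$. The lattice $\operatorname{Hom}(E,E')$ has rank $2$, and it equals $\langle\phi,\psi\rangle$ because the discriminant is squarefree. For $n=12$ the form (9) does not represent $1$, so $j(E)$ and $j(E')$ are the two distinct roots.

In either case $Y$ is the surface in the theorem. This settles $n=4$.

### Irreducibility for $n=12$

It remains to show that no vector of a $12$-datum has a short vector. Suppose $e$ is one, and put $d_c=(\Theta_c,e)$. The $d_c$ are positive integers with minimum at most $2$.

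The inverse of the matrix (2) is $\frac9{35}J-1$. So the Gram determinant of $\Theta_1,\dots,\Theta_4,e$ is
$$\Delta=9\Big(\sum d_c\Big)^2-35\sum d_c^2=\sum d_c^2-9\sum_{c<c'}(d_c-d_{c'})^2.$$
By the Hodge index theorem, $\Delta\ge0$. Let $\delta=\max d_c-\min d_c$.

- If $\delta\ge2$, then $\Delta\le4+3(2+\delta)^2-18\delta^2<0$, which is impossible.
- If $\delta=1$, then $\Delta\ge0$ forces $\sum d_c^2\ge27$. So $(d_c)$ is a permutation of $(2,3,3,3)$, and $\Delta=4$.
- If $\delta=0$, then $\Delta=4$ or $16$.

Thus $\operatorname{NS}(Y)$ contains a sublattice of rank $5$ and determinant $4$ or $16$. In particular $\operatorname{Hom}(E,E')$ has rank greater than $2$, so $p$ is an odd prime and both curves are supersingular.

Over $\mathbb Z_p$, the degree form is then the norm form of the maximal order in the quaternion division algebra, which has rank $2$ modulo $p$. So the intersection form on $\operatorname{NS}(Y)$ has rank $4$ modulo $p$. But the sublattice of rank $5$ is nondegenerate modulo $p$. This is a contradiction.

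By Proposition 3.2(b), all sixteen roots of the datum are irreducible. This completes the proof of Theorem D. ∎
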